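\documentclass[12pt,letterpaper,reqno,oneside]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem*{construction}{Construction}

\newcommand{\Nats}{\mathbb{N}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cont}{\mathfrak{c}}
\newcommand{\dcut}{d_{\square}}
\newcommand{\delcut}{\delta_{\square}}
\newcommand{\defn}[1]{\textbf{#1}}
\newcommand{\seqj}[1]{\langle #1\rangle_{j\in\Nats}}

\begin{document}

\title[On graphons, variance, and the halting problem]
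{On graphons, variance, and the halting problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ackerman, Avigad, Freer, Roy, and Rute proved that the halting problem
$0'$ is sufficient, and in general necessary, for turning a computable
cut norm presentation of a graphon into an $L^1$ presentation, and that
random-free graphons need no oracle. We give a short elementary proof,
by showing that the two presentations of a graphon $U$ differ by exactly
one real number, $\int U(1-U)$. We also reprove their theorem that an
$L^1$-computable graphon may fail to be weakly isomorphic to any a.e.\
continuous one.
\end{abstract}

\maketitle

\begin{small}
\setcounter{tocdepth}{2}
\tableofcontents
\end{small}

\section{Introduction}

By de Finetti's theorem, an infinite exchangeable sequence can be
generated by drawing a probability measure at random and then sampling
from it independently. Freer and Roy \cite{FR} showed that for
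real-valued sequences, the law of this random measure can be computed
from the law of the sequence. A probabilistic program with exchangeable
output can therefore be rewritten so that its conditional independence
is explicit.

For exchangeable random graphs, the Aldous--Hoover theorem gives a
similar description, with a graphon in place of the measure (see
\cite{DJ,Lov}). Ackerman, Avigad, Freer, Roy, and Rute \cite{AAFRR}
discovered that its effective content depends on the metric. The law of
the graph sampled from a graphon lets one compute a generating graphon
in the cut norm, but computing one in $L^1$ can be as hard as the
halting problem. (See also their conference paper \cite{LICS}. Our
comparisons and theorem numbers refer only to \cite{AAFRR}.)

Their upper bound uses the weak regularity lemma to isolate the dyadic
martingale of the graphon as a $\Pi^0_1$ singleton in an effectively
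compact space, and then applies martingale convergence. A further
argument handles random-free graphons. Their lower bound assigns three
shades of grey to each program, and recovers the halting set from the
collection of shades that occur with positive measure.

Here we derive all three statements from the behavior of one number,
\[
\rho(U) := \int U(1-U).
\]
This is the expected variance of an edge indicator, given the latent
variables of its endpoints. Expanding a square shows that $\rho(U)$ is
exactly what a cut norm presentation lacks, and that it can be
approximated from above. It vanishes when $U$ is random-free. When $U$
takes only the values $0$, $\frac12$, and $1$, it is a quarter of the
grey area, and this area can encode $0'$. No regularity lemma,
martingale, or $\Pi^0_1$ class is needed.

The ingredients have precedents. That weak information about a Hilbert
space vector, together with its norm, suffices to compute it is the
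principle behind the computable Fr\'echet--Riesz theorem \cite{BY}.
Avigad, Gerhardy, and Towsner \cite{AGT} use the norm of a limit in the
same way for ergodic averages. Janson \cite[\S10 and Example~C.3]{Jan}
notes that $\rho$ detects random-freeness and that $\int U^2$ is
discontinuous in the cut distance, and relates cut convergence to $L^1$
convergence for random-free limits. In \cite{AAFRR}, the integral $\rho$
appears only as a test for random-freeness. Our lower bound keeps the
idea from \cite{AAFRR} of replacing a grey diagonal block by a fine
pattern when a program halts, and combines it with Specker's coding of a
set by a real \cite{Spe}.

\subsection{Summary of main results}

The main result of \cite{AAFRR}, stated there as Theorems~4.4, 4.6,
and~5.1, consists of the following assertions.
\begin{itemize}
\item[(a)] The jump of any $\dcut$-name of a graphon computes a
$d_1$-name of it.
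\item[(b)] A random-free graphon that is computable in $\dcut$ is
computable in $d_1$.
\item[(c)] Some a.e.\ continuous graphon $U$ is computable in $\dcut$,
while every $d_1$-name of every graphon weakly isomorphic to $U$
computes $0'$.
\end{itemize}
Sections~\ref{sec:background} and~\ref{sec:names} give the definitions.
We prove (a) and (b) in Section~\ref{sec:upper}, and (c) in
Section~\ref{sec:lower}. From the theory of graphons, these proofs use
only the density of step functions in $L^2$ and the standard description
of weak isomorphism.

For completeness we also treat two companion results, neither of which
is used for (a)--(c). In \S\ref{sec:relations} we recover the
translations between cut norm names and invariant measures. In
Section~\ref{sec:ae} we prove the theorem on a.e.\ continuity
\cite[Theorem~6.3]{AAFRR}, for the same graphon and a larger class of
topologies.

\subsection{Notation}

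Lebesgue measure in any dimension is denoted by $\lambda$, and integrals
are over $[0,1]^2$ unless marked otherwise. We put
$[n]:=\{0,\dots,n-1\}$ and $\cont:=2^{\aleph_0}$, and take logarithms to
base $2$. The Turing jump of an oracle $X$ is $X'$, and $0'$ is the
halting set. To compute a real number means to compute rational
approximations with any requested accuracy.

\section{Graphons and their invariant measures}
\label{sec:background}

The material in this section is standard; see \cite{Lov}.

\subsection{Graphons}

\begin{definition}
A \defn{graphon} is a measurable map $U\colon[0,1]^2\to[0,1]$ with
$U(x,y)=U(y,x)$. It is \defn{random-free} if $U\in\{0,1\}$ a.e. It is
\defn{a.e.\ continuous} for a topology $\cT$ on $[0,1]$ (by default the
usual one) if its restriction to some set of measure $1$ is continuous
for the topology induced by $\cT\times\cT$.
\end{definition}

Let $\cS$ be the set of rational-valued graphons that, for some $n$, are
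constant on each square of the uniform $n\times n$ grid. Values on grid
lines play no role. The set $\cS$ has an evident computable enumeration,
and it is dense among graphons in the $L^2$ norm.

For a measure-preserving map $\varphi\colon[0,1]\to[0,1]$, write
$U^\varphi(x,y):=U(\varphi(x),\varphi(y))$.

\begin{definition}
The \defn{cut norm} is
$\|F\|_\square:=\sup_{B,C}\bigl|\int_{B\times C}F\bigr|$, with the
supremum over measurable $B,C\subseteq[0,1]$. We use the pseudometrics
\begin{gather*}
d_1(U,V):=\|U-V\|_1,\qquad \dcut(U,V):=\|U-V\|_\square,\\
\delcut(U,V):=\inf_\varphi\dcut(U,V^\varphi).
\end{gather*}
\end{definition}

They satisfy $\delcut(U,V)\le\dcut(U,V)\le d_1(U,V)\le\|U-V\|_2$.

\subsection{Invariant measures}

Give each $i\in\Nats$ an independent uniform label $\zeta_i\in[0,1]$.
Conditionally on the labels, join each pair $i\ne j$ independently with
probability $U(\zeta_i,\zeta_j)$. The law $\G(\Nats,U)$ of this graph is
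invariant under permutations of $\Nats$. For a simple graph $F$ on
$[k]$, let $t(F,U)$ be the probability that all edges of $F$ are
present.

\begin{definition}
Graphons $U$ and $V$ are \defn{weakly isomorphic} if $U^\varphi=V^\psi$
a.e.\ for some measure-preserving maps $\varphi$ and $\psi$.
\end{definition}

This condition is equivalent to $\delcut(U,V)=0$, and also to
$\G(\Nats,U)=\G(\Nats,V)$; see \cite{BCL} and \cite[Theorem~13.10]{Lov}.
It implies that $U$ and $V$ have the same distribution as random
variables on $[0,1]^2$. In particular,
\begin{equation}\label{eq:invariant}
\rho(U)=\rho(V)\quad\text{whenever $U$ and $V$ are weakly isomorphic.}
\end{equation}

\section{Computability for graphons and invariant measures}
\label{sec:names}

\subsection{Names}

We use the representations of \cite{AAFRR}.

\begin{definition}
Let $d$ be one of $d_1$, $\dcut$, and $\delcut$. A \defn{$d$-name} of
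$U$ is a sequence $\seqj{S_j}$ in $\cS$ that converges to $U$ in $d$ and
satisfies $d(S_j,S_\ell)\le2^{-j}$ for $j<\ell$. A graphon with a
computable $d$-name is \defn{computable in $d$}.
\end{definition}

Every $d$-name of $U$ satisfies $d(S_j,U)\le2^{-j}$, and every sequence
in $\cS$ with $d(S_j,U)\le2^{-j-1}$ is a $d$-name of $U$. A $d_1$-name
is a $\dcut$-name, and a $\dcut$-name is a $\delcut$-name.

A name of the measure $\G(\Nats,U)$ is an oracle giving all the reals
$t(F,U)$. By inclusion--exclusion this amounts to giving the
probabilities of all cylinder sets, and hence to a name in the metric of
weak convergence used in \cite{AAFRR}.

\subsection{Relationships between representations}
\label{sec:relations}

The following translations, due to \cite[Theorem~3.5]{AAFRR}, explain
why (a)--(c) are also statements about invariant measures. Later
sections do not depend on them.

We quote two standard estimates \cite[Lemmas~10.23 and~10.32]{Lov}. The
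counting lemma says that $|t(F,U)-t(F,V)|\le|E(F)|\,\delcut(U,V)$. The
inverse counting lemma says that if $k\ge2$ and
$|t(F,U)-t(F,V)|\le2^{-k^2}$ for all $F$ on $[k]$, then
$\delcut(U,V)\le50/\sqrt{\log k}$.

\begin{proposition}
From any one of the following, each of the others can be computed
uniformly:
\begin{enumerate}
\item a name of $\G(\Nats,U)$;
\item a $\delcut$-name of $U$;
\item a $\dcut$-name of some graphon weakly isomorphic to $U$.
\end{enumerate}
\end{proposition}

\begin{proof}
A name as in (3) is a name as in (2), and this computes (1) by the
counting lemma.

Suppose (1) is given. Compute $k_j$ with
$50/\sqrt{\log k_j}<2^{-j-1}$, and call $S\in\cS$ \emph{$j$-good} if
$|t(F,S)-t(F,U)|<2^{-k_j^2}$ for all $F$ on $[k_j]$. This property is
semidecidable from (1), and it implies $\delcut(S,U)<2^{-j-1}$. By the
counting lemma, it holds for all $S$ close enough in $\dcut$ to any
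given $U^\varphi$.

Search for a $0$-good $S_0$. Having found a $j$-good $S_j$, search for a
$(j+1)$-good $S_{j+1}$ with $\dcut(S_j,S_{j+1})<2^{-j-1}$. The last
condition is decidable, as the cut norm of a step function is attained
on unions of steps. The search succeeds because
$\dcut(S_j,U^\varphi)<2^{-j-1}$ for some $\varphi$, and $\cS$ is dense.
Any weak $L^2$ cluster point $V$ of $\seqj{S_j}$ is a graphon with
$\dcut(S_j,V)\le2^{-j}$ for all $j$. So the sequence is a $\dcut$-name
of $V$, and $\delcut(V,U)=0$.
\end{proof}

\section{From \texorpdfstring{$\dcut$}{cut}-names to
\texorpdfstring{$d_1$}{L1}-names: Upper bound}
\label{sec:upper}

In this section we show that a $d_1$-name of $U$ amounts to a
$\dcut$-name together with $\rho(U)$, and we deduce (a) and (b).

\begin{lemma}\label{lem:rho}
The following hold uniformly for all graphons $U$.
\begin{enumerate}
\item[(i)] From a $d_1$-name of $U$ one can compute $\rho(U)$.
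\item[(ii)] From a $\dcut$-name of $U$ one can enumerate the rationals
above $\rho(U)$.
\item[(iii)] From a $\dcut$-name of $U$ and the real $\rho(U)$ one can
compute a $d_1$-name of $U$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $u(1-u)$ is $1$-Lipschitz on $[0,1]$, so
$|\rho(U)-\rho(S)|\le d_1(U,S)$ for $S\in\cS$. This gives (i).

For $S\in\cS$, expanding the square gives
\begin{equation}\label{eq:square}
L_U(S):=\int\bigl(U(1-2S)+S^2\bigr)\;=\;\rho(U)+\|U-S\|_2^2 .
\end{equation}
A $\dcut$-name of $U$ computes the integral of $U$ over any grid square,
since its $j$th term gives that integral to within $2^{-j}$. Hence it
computes $L_U(S)$, uniformly in $S$. As $\cS$ is dense in $L^2$, we have
$\rho(U)=\inf_{S\in\cS}L_U(S)$. This gives (ii).

If $\rho(U)$ is also available, search for $S_j\in\cS$ with
$L_U(S_j)-\rho(U)<4^{-j-1}$. Then
$d_1(U,S_j)\le\|U-S_j\|_2<2^{-j-1}$ by \eqref{eq:square}. This gives
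(iii).
\end{proof}

\begin{theorem}\label{thm:upper}
Let $X$ be a $\dcut$-name of a graphon $U$. Then $X'$ computes a
$d_1$-name of $U$. If $U$ is random-free, then $X$ itself computes one.
Both procedures are uniform.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:rho}(ii), the jump $X'$ decides which rationals exceed
$\rho(U)$, and so computes $\rho(U)$. If $U$ is random-free, then
$\rho(U)=0$. In either case, apply Lemma~\ref{lem:rho}(iii).
\end{proof}

Together with \eqref{eq:invariant}, parts (i) and (iii) of the lemma
identify the oracle needed for each individual graphon.

\begin{corollary}
Let $U$ be computable in $\dcut$. An oracle computes a $d_1$-name of
some graphon weakly isomorphic to $U$ if and only if it computes
$\rho(U)$. \qed
\end{corollary}

\section{From \texorpdfstring{$\dcut$}{cut}-names to
\texorpdfstring{$d_1$}{L1}-names: Lower bound}
\label{sec:lower}

To prove (c), it remains to make $\rho(U)$ compute $0'$. We start from
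the constant graphon $\frac12$ and paint one black-and-white block for
each halting program. The blocks are Hadamard matrices, and the estimate
of their cut norm is the classical one known as Lindsey's lemma.

\begin{theorem}\label{thm:lower}
There is an a.e.\ continuous graphon $U$ with values in
$\{0,\frac12,1\}$, computable in $\dcut$, such that every $d_1$-name of
every graphon weakly isomorphic to $U$ computes $0'$.
\end{theorem}

\begin{proof}
Let $e_0,e_1,\dots$ be a computable enumeration of $0'$ without
repetitions, and let $A_e:=(2^{-e-1},2^{-e}]$. Given $s$, put $n:=4^s$
and let $M$ be the $2s$-fold Kronecker power of
$\left(\begin{smallmatrix}1&1\\1&-1\end{smallmatrix}\right)$. This is a
symmetric $n\times n$ matrix of signs with $M^2=nI$, so its operator
norm is $\sqrt n$. Divide $A_{e_s}$ into equal intervals
$J_0,\dots,J_{n-1}$. Let $K_s$ equal $M_{ab}$ on $J_a\times J_b$, and
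$0$ outside $A_{e_s}\times A_{e_s}$. The $K_s$ are supported on disjoint
squares, so
\[
U:=\frac12+\frac12\sum_{s\in\Nats}K_s
\]
is a graphon with values in $\{0,\frac12,1\}$. It is constant near each
point with two irrational coordinates, and hence is a.e.\ continuous.

For measurable $B$ and $C$, the vectors with entries
$u_a:=\lambda(B\cap J_a)$ and $v_a:=\lambda(C\cap J_a)$ lie in
$[0,1/n]^n$, so they have Euclidean length at most $1/\sqrt n$.
Therefore
\[
\Bigl|\int_{B\times C}K_s\Bigr|=|u^{\mathsf T}Mv|\le\frac1{\sqrt n}=2^{-s},
\]
that is, $\|K_s\|_\square\le2^{-s}$. The partial sums
$U_j:=\frac12+\frac12\sum_{s<j}K_s$ lie in $\cS$, satisfy
$\dcut(U_j,U_\ell)\le2^{-j}$ for $j<\ell$, and converge to $U$ in $L^1$
by bounded convergence. So they form a computable $\dcut$-name of $U$.

Now take a $d_1$-name of a graphon weakly isomorphic to $U$. By
Lemma~\ref{lem:rho}(i) and \eqref{eq:invariant}, it computes
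\[
\alpha:=1-4\rho(U)=\int(2U-1)^2=\sum_{s\in\Nats}4^{-e_s-1}.
\]
Given $e$, search for $j$ with $\alpha-\sum_{s<j}4^{-e_s-1}<4^{-e-1}$.
No later term can equal $4^{-e-1}$, so $e\in0'$ if and only if $e$ is
among $e_0,\dots,e_{j-1}$.
\end{proof}

This completes the proof of (a)--(c).

\section{Almost-everywhere continuity}
\label{sec:ae}

We turn to the ``questionnaire'' graphon of \cite[\S6]{AAFRR}. Treating
its questions one at a time reduces the key property to the pigeonhole
principle.

\begin{construction}
For $n\ge1$, let $\xi_n(x):=\lfloor2^{1+2+\dots+n}x\rfloor\bmod2^n$.
These mixed-radix digits of $x$ are independent under $\lambda$, and
$\xi_n$ is uniform on $[2^n]$. Put $G(x,y):=1$ if $\xi_n(x)=\xi_n(y)$
for some $n$, and $G(x,y):=0$ otherwise.
\end{construction}

The graphon $G$ is random-free. Using only the digits with $n\le j$
gives an increasing sequence $G_j\in\cS$ with
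$d_1(G_j,G)\le\sum_{n>j}2^{-n}=2^{-j}$, so $G$ is computable in $d_1$.
Its zero set has measure $\prod_{n\ge1}(1-2^{-n})>0$.

\begin{lemma}\label{lem:cross}
Let $H$ be weakly isomorphic to $G$, and let $E\subseteq[0,1]^2$ have
positive measure. Then $H(x,y')=H(x',y)=1$ for a set of pairs
$\bigl((x,y),(x',y')\bigr)\in E\times E$ of positive measure.
\end{lemma}

\begin{proof}
Write $H^\varphi=G^\psi$ a.e. By pulling $E$ back along
$\varphi\times\varphi$, we may assume that $H=G^\psi$. The functions
$\eta_n:=\xi_n\circ\psi$ are again independent and uniform. Let
\[
E_n(a,b):=\{(x,y)\in E:\eta_n(x)=a,\ \eta_n(y)=b\},
\]
and let $D_n$ be the set of $(a,b)\in[2^n]^2$ for which $E_n(a,b)$ has
positive measure. Almost every $(x,y)\in E$ has
$(\eta_n(x),\eta_n(y))\in D_n$ for all $n$, so
\[
0<\lambda(E)\le\prod_{n\ge1}\frac{|D_n|}{4^n}.
\]
Thus some $D_n$ contains more than half of all pairs, and so meets its
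transpose. If $(a,b)$ and $(b,a)$ both lie in $D_n$, then
$E_n(a,b)\times E_n(b,a)$ is a set of the required kind.
\end{proof}

This already settles the case of the usual topology. If $H$ were a.e.\
continuous, then $H<\frac12$ a.e.\ on some nonempty open rectangle $E$,
contradicting the lemma.

The theorem in \cite{AAFRR} allows any topology whose open sets are
Borel. Its proof passes from an open subset of the square of positive
measure to an open rectangle of positive measure. This is immediate for
second countable topologies, but no argument is given for the others.
(Under the continuum hypothesis, such a topology can give every point a
countable neighborhood.) We avoid that step by means of the next lemma,
a variant of the splitting argument behind Mycielski's theorem
\cite{Myc}.

\begin{lemma}\label{lem:clique}
Let $Z\subseteq[0,1]^2$ be compact and of positive measure. Let
$R\subseteq Z\times Z$ be a symmetric Borel relation such that
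$\lambda(R\cap(E\times E))>0$ for every Borel $E\subseteq Z$ of positive
measure. Then there is $f\colon\{0,1\}^\Nats\to Z$ with
$(f(s),f(t))\in R$ for all $s\ne t$.
\end{lemma}

\begin{proof}
Let $\cP_1$ be the trivial partition of $\{0,1\}^\Nats$, and obtain
$\cP_{k+1}$ from $\cP_k$ by splitting one cylinder of least depth into
its two halves. Regard $Z^{\cP_k}$ as the set of functions
$\{0,1\}^\Nats\to Z$ that are constant on each part.

We choose compact sets $F_k\subseteq Z^{\cP_k}$ of positive measure,
beginning with $F_1:=Z$. Write points of $F_k$ as $(z,w)$, where $z$ is
the value on the part about to be split. The Borel set
\[
\{(z,z',w):(z,w)\in F_k,\ (z',w)\in F_k,\ (z,z')\in R\}
\]
has positive measure, by Fubini's theorem and the hypothesis applied to
the sections of $F_k$. Let $F_{k+1}$ be a compact subset of it of
positive measure.

Pick $f_k\in F_k$. By Tychonoff's theorem, this sequence has a cluster
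point $f$ in the topology of pointwise convergence. Fix $s\ne t$, and
put $Q_k:=\{(g(s),g(t)):g\in F_k\}$. If $\cP_m$ is the first partition
separating $s$ from $t$, then $Q_m\subseteq R$. For $k\ge m$ the part
being split contains at most one of $s$ and $t$, so
$Q_{k+1}\subseteq Q_k$. As $Q_m$ is compact, it follows that
$(f(s),f(t))\in Q_m\subseteq R$.
\end{proof}

\begin{theorem}
Let $H$ be weakly isomorphic to $G$. Any topology $\cT$ on $[0,1]$ for
which $H$ is a.e.\ continuous has $2^{\cont}$ open sets. In particular,
$H$ is not a.e.\ continuous for any topology whose open sets are Borel.
\end{theorem}

\begin{proof}
Suppose that $H|_X$ is continuous, where $\lambda(X)=1$. The zero set of
$H$ has the same positive measure as that of $G$. Choose a compact set
$Z\subseteq X\cap H^{-1}(0)$ of positive measure, and a Borel set
$K\subseteq X\cap H^{-1}(1)$ containing almost all of $H^{-1}(1)$. (Here
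``compact'' and ``Borel'' refer to the usual topology.) Relate points
$(x,y)$ and $(x',y')$ of $Z$ when both $(x,y')$ and $(x',y)$ lie in $K$.
Lemmas~\ref{lem:cross} and~\ref{lem:clique} give points
$(x_t,y_t)\in Z$, for $t\in\{0,1\}^\Nats$, such that $(x_s,y_t)\in K$
whenever $s\ne t$.

By continuity at $(x_t,y_t)$, there is a $\cT$-open set $B_t\ni x_t$
such that $B_t\times\{y_t\}$ misses $K$. Then $x_s\in B_t$ if and only
if $s=t$. Hence the open sets $\bigcup_{t\in I}B_t$, for
$I\subseteq\{0,1\}^\Nats$, are all distinct. The last assertion follows
because there are only $\cont$ Borel sets.
\end{proof}

\begin{small}
\begin{thebibliography}{AAF$^+$19}

\bibitem[AAF$^+$18]{AAFRR}
N.~L. Ackerman, J.~Avigad, C.~E. Freer, D.~M. Roy, and J.~M. Rute,
\emph{On the computability of graphons}, arXiv:1801.10387, 2018.

\bibitem[AAF$^+$19]{LICS}
N.~L. Ackerman, J.~Avigad, C.~E. Freer, D.~M. Roy, and J.~M. Rute,
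\emph{Algorithmic barriers to representing conditional independence},
Proc.\ 34th Annual ACM/IEEE Symposium on Logic in Computer Science
(LICS), 2019, pp.~1--13.

\bibitem[AGT10]{AGT}
J.~Avigad, P.~Gerhardy, and H.~Towsner, \emph{Local stability of ergodic
averages}, Trans.\ Amer.\ Math.\ Soc.\ \textbf{362} (2010), 261--288.

\bibitem[BCL10]{BCL}
C.~Borgs, J.~Chayes, and L.~Lov\'asz, \emph{Moments of two-variable
functions and the uniqueness of graph limits}, Geom.\ Funct.\ Anal.\
\textbf{19} (2010), 1597--1619.

\bibitem[BY06]{BY}
V.~Brattka and A.~Yoshikawa, \emph{Towards computability of elliptic
boundary value problems in variational formulation}, J.~Complexity
\textbf{22} (2006), 858--880.

\bibitem[DJ08]{DJ}
P.~Diaconis and S.~Janson, \emph{Graph limits and exchangeable random
graphs}, Rend.\ Mat.\ Appl.\ (7) \textbf{28} (2008), 33--61.

\bibitem[FR12]{FR}
C.~E. Freer and D.~M. Roy, \emph{Computable de Finetti measures}, Ann.\
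Pure Appl.\ Logic \textbf{163} (2012), 530--546.

\bibitem[Jan13]{Jan}
S.~Janson, \emph{Graphons, cut norm and distance, couplings and
rearrangements}, NYJM Monographs, vol.~4, 2013.

\bibitem[Lov12]{Lov}
L.~Lov\'asz, \emph{Large networks and graph limits}, Amer.\ Math.\ Soc.\
Colloquium Publications, vol.~60, 2012.

\bibitem[Myc67]{Myc}
J.~Mycielski, \emph{Algebraic independence and measure}, Fund.\ Math.\
\textbf{61} (1967), 165--169.

\bibitem[Spe49]{Spe}
E.~Specker, \emph{Nicht konstruktiv beweisbare S\"atze der Analysis},
J.~Symbolic Logic \textbf{14} (1949), 145--158.

\end{thebibliography}
\end{small}

\end{document}
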